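# Integer Weights and Loops in One-Rule String Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNaughton conjectured that a string rewriting system with a single rule is non-terminating only if it admits a loop (RTA open problem 95). We prove the conjecture for a new class of rules. The class is defined by a linear interpretation over the integers that gives both sides of the rule the same value, and thereby assigns a height to every letter occurrence. We show that the conjecture holds for a cycle-free rule whenever the greatest height is attained only in the left-hand side, either once or in a non-periodic pattern. No assumption is made on confluence, overlaps or lengths. We further show that if the right-hand side stays within the range of heights of the left-hand side, then the question passes to a rule of the same size in which letters of different heights are distinguished. The general conjecture remains open.

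## 1. Introduction

A termination proof by polynomial interpretations assigns polynomials to symbols in such a way that every rule decreases. Neurauter and Middeldorp [NM14] determined how the power of this method depends on the choice between $\mathbb N$, $\mathbb Q$ and $\mathbb R$. The existence of such a proof has since been shown to be undecidable even for a single term rewrite rule [MMT24]. For a single *string* rewrite rule $\ell\to r$, a more basic question is unanswered: it is not known whether termination itself is decidable [Der05, Kfo26].

The usual witness of non-termination is a *loop*, a derivation $v\to^+pvs$. Geser and Zantema [GZ99] gave a non-terminating system of two rules without loops. McNaughton conjectured that this cannot happen with one rule (see [Ges02b]), and the question is Problem 95 of the RTA list. Shortest loops can have superexponential length [Ges02b].

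Earlier work treats rules of restricted shape or restricted behaviour. Kurth [Kur96] characterized loops of length at most three. Termination has been decided for the rules $a^pb^q\to b^ma^n$ [ZG00], and more generally for left-hand sides $a^pb^q$ [Sén96, KKS01]. It has also been decided for rules in which the number of some letter does not increase [Ges02a] and for rules with one pair of overlaps [Ges03]. Further classes arise by limiting the ways in which a right-hand side can be consumed [McN01, MG05].

In this article we use interpretations to construct loops. Consider an interpretation $a(x)=x+\varphi(a)$ over $\mathbb Z$ under which $\ell$ and $r$ have the same value. Every letter occurrence in a derivation then has a well-defined height. We work with *cycle-free* rules, whose sides begin with different letters and end with different letters, and prove two results.

1. If $\ell$ rises higher than $r$, and the highest letters of $\ell$ do not form a periodic pattern, then non-termination implies a loop (Theorem 5.8). This applies in particular if a single letter of $\ell$ is higher than all other letters of the rule.
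2. If $r$ stays within the range of heights of $\ell$, then non-termination implies a loop or the non-termination of the rule obtained by labelling its letters with their heights (Theorem 6.1).

The rules in the first result may be non-confluent and may have derivations of exponential length, in which information travels over unbounded distances. We do not settle the conjecture for all rules, and we do not obtain a decision procedure. Section 7 lists the remaining cases.

Several of our tools are known. The formal inverses of Section 4 are due to Hofbauer, Waldmann and Endrullis [HW04, EHW06]. The complements of Section 3 are a directed form of Adian's algorithm [Adi76] and of Dehornoy's subword reversing [Deh11]. Labelling by heights is the device of Magnus for one-relator groups [Mag32], and also an instance of semantic labelling [Zan95]. The hypothesis of a unique highest letter is modelled on Brown's criterion [Bro87], and Lemma 5.3 is an analogue of Cooper's bounded cancellation [Coo87]. We prove the versions that we need.

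Section 2 fixes terminology. In Section 3 we show that a periodic chain of steps yields a loop. Section 4 introduces formal derivations. The two results are proved in Sections 5 and 6, and Section 7 concludes.

## 2. Preliminaries

Throughout, $\ell\to r$ is a cycle-free rule over a finite alphabet $\Sigma$, with non-empty sides. Cycle-freeness is preserved by reversing words, so every lemma has a mirror image. If $|r|\le|\ell|$, the rule terminates by a length-lexicographic order. We therefore assume
$$d=|r|-|\ell|\ge1,$$
and we put $N=|\ell|+|r|$. A word is *terminating* if no infinite derivation starts from it. By König's lemma, such a word has finitely many descendants.

### Derivations

The letter occurrences in a derivation are called *tokens*. A step consumes $|\ell|$ tokens and produces $|r|$ new ones. All other tokens keep their identity. A token that is never consumed is *permanent*.

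A set of steps is *closed* if, with each step, it contains the producers of the tokens which that step consumes. Every finite set of steps has a finite closure. Two consecutive steps commute unless the second consumes a token produced by the first. Hence the steps of a finite closed set can be performed before all others.

**Lemma 2.1.** *In an infinite derivation, let $y$ be the left end of the word, or a permanent token with infinitely many steps to its right. For every $j$, eventually $y$ is followed by $j$ permanent tokens.*

*Proof.* The token following $y$ can be consumed only as the first letter of $\ell$. It is then replaced by the first letter of $r$, which cannot be consumed in this way. So eventually it is permanent, and we proceed by induction. ∎

**Definition 2.2.** An infinite derivation $w_0\to w_1\to\cdots$ is *tight* if every $w_i$ has a factor $u_i$ such that all proper factors of $u_i$ are terminating and all later steps take place within $u_i$.

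Every non-terminating rule has a tight derivation. Start from a minimal non-terminating word, perform a step that leads to a non-terminating word, pass to a minimal non-terminating factor, and repeat.

In a tight derivation no permanent token has infinitely many steps on both sides. Otherwise it would lie in some $u_i$, and the part of $u_i$ to its left would be non-terminating.

### Gradings

A *grading* is a pair of maps $\varphi,\psi\colon\Sigma\to\mathbb Z$ with $\varphi(\ell)=\varphi(r)$, where $\varphi$ is extended additively to words. The *height* of the $i$-th letter of $a_1\cdots a_n$ is
$$\varphi(a_1\cdots a_{i-1})+\psi(a_i).$$
We write $\max w$ and $\min w$ for the greatest and least height in $w$. Since $\varphi(\ell)=\varphi(r)$, a token keeps its height throughout a derivation.

**Definition 2.3.** Suppose that $\max\ell>\max r$, and let $e_1,\dots,e_q$ be the letters of $\ell$ of height $\max\ell$, from left to right. The factor $e_1g_1e_2\cdots g_{q-1}e_q$ of $\ell$ that they span is the *crest*. It is *periodic* if, for some word $g_q$, the sequence $(e_1g_1,\dots,e_qg_q)$ is invariant under a cyclic shift by some $i$ with $0<i<q$. Otherwise it is *primitive*. A rule *has a primitive crest* if it has one under some grading.

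A crest with $q=1$ is primitive.

**Example 2.4.** Consider
$$abbab\to babbaabba,$$
with $\varphi(a)=\psi(a)=1$ and $\varphi(b)=\psi(b)=-1$. The heights in $\ell$ are $1,0,-1,0,-1$, and $\max r=0$. So the rule has a primitive crest.

The rule increases the number of both letters. It is not confluent, because $abbabbab$ rewrites both to a word beginning with $b$ and to the irreducible word $abbbabbaabba$. With $A=abba$ it reads $Ab\to bAA$, so that $Ab^k\to^*b^kA^{2^k}$.

**Remark 2.5.** The hypothesis depends only on the ordering of the $N$ heights in the rule. Each ordering is described by homogeneous linear equations and strict inequalities with integer coefficients. Hence the hypothesis is decidable, and rational or real gradings give nothing new.

There is also a geometric sufficient condition. Associate with each occurrence of a letter $e$ the Parikh vector of the prefix before it, modulo the real line spanned by the difference of the Parikh vectors of $r$ and $\ell$. If the point of some occurrence in $\ell$ is outside the convex hull of the points of all other occurrences in $\ell$ and $r$, then the rule has a primitive crest. Indeed, take a separating functional for $\varphi$, put $\psi(e)=0$, and make $\psi$ very negative on the other letters.

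## 3. Periodic Chains

A *chain* in a derivation is a sequence of steps $c_0,c_1,\dots$ and tokens $x_0,x_1,\dots$ such that $x_i$ is produced by $c_i$ and consumed by $c_{i+1}$. It is *periodic* if the positions of $x_i$ in $r$ and in $\ell$ depend periodically on $i$. In this section we show that a periodic chain in a tight derivation yields a loop.

Write $\ell=a\ell'$ and $r=br'$ with letters $a\ne b$. Define a partial function $C$ on pairs of words by
$$C(u,\varepsilon)=(u,\varepsilon),\qquad C(\varepsilon,v)=(\varepsilon,v),\qquad C(xu,xv)=C(u,v)\quad(x\in\Sigma),$$
$$C(au,bv)=(u_2,\,v_1v_2)\quad\text{if } C(u,\ell')=(u_1,v_1)\text{ and }C(r'u_1,v)=(u_2,v_2).$$
It is undefined if no clause applies or if the recursion does not stop. An easy induction shows that $C(u,v)=(u',v')$ implies $uv'\to^*vu'$.

**Lemma 3.1.** *If $ut\to^nvt'$, then $C(u,v)=(u',v')$ is defined, and there is a word $s$ with $t\to^iv's$ and $u's\to^jt'$, where $i+j\le n$.*

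*Proof.* We use induction on $(n,|v|)$. The claim is immediate if $u$ or $v$ is empty. A step at the first position changes the first letter from $a$ to $b$, so there is at most one such step. If $u$ and $v$ begin with the same letter, there is none, and we delete that letter.

Otherwise $u=au_0$ and $v=bv_0$, and the derivation splits into
$$u_0t\to^{n_1}\ell't_1,\qquad r't_1\to^{n_2}v_0t',\qquad n_1+n_2=n-1.$$
By induction $C(u_0,\ell')=(u_1,v_1)$, with $t\to^{i_1}v_1s_1$, $u_1s_1\to^{j_1}t_1$ and $i_1+j_1\le n_1$. Hence $r'u_1s_1\to^{j_1+n_2}v_0t'$. By induction again $C(r'u_1,v_0)=(u_2,v_2)$, with $s_1\to^{i_2}v_2s$, $u_2s\to^{j_2}t'$ and $i_2+j_2\le j_1+n_2$. Thus $t\to^{i_1+i_2}v_1v_2s$, and $i_1+i_2+j_2\le n$. ∎

A *move* is a pair of words $(\alpha,\beta)$. It *leads* from $y$ to $y'$ if $y\to^*\alpha t$ and $\beta t\to^*y'$ for some $t$.

**Lemma 3.2.** *Let $\pi$ be a non-empty finite sequence of moves. If $\pi$ can be applied infinitely often in succession to some terminating word, then $\pi$ leads from $y$ to $ys$ for some words $y$ and $s$.*

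*Proof.* Suppose that $(\alpha,\beta)$ can be followed by $(\alpha',\beta')$ on some word. By Lemma 3.1, $C(\beta,\alpha')=(u',v')$ is defined, and the composition of the two moves is the same relation as the move $(\alpha v',\beta'u')$. So we may assume that $\pi$ is a single move $(\alpha_0,\beta_0)$, which can be applied infinitely often to a terminating word $y_0$.

Suppose that $(\alpha_k,\beta_k)$ can be applied infinitely often to $y_k$. This means that
$$y_k\to^*\alpha_kt_0\qquad\text{and}\qquad\beta_kt_i\to^*\alpha_kt_{i+1}\quad\text{for all }i.$$
Put $(\beta_{k+1},\alpha_{k+1})=C(\beta_k,\alpha_k)$. By Lemma 3.1, the move $(\alpha_{k+1},\beta_{k+1})$ leads from $t_i$ to $t_{i+1}$. So it can be applied infinitely often to $y_{k+1}=t_0$.

It follows that $y_0\to^*\alpha_0\cdots\alpha_ky_{k+1}$ for all $k$. As $y_0$ has finitely many descendants, some $\alpha_k$ is empty. For this $k$, the move $(\alpha_k,\beta_k)$ leads from $\varepsilon$ to $\varepsilon\beta_k$.

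We finish by descending induction. Let $y\to^*\alpha_{j+1}t$ and $\beta_{j+1}t\to^*ys$. Then
$$\beta_jy\to^*\beta_j\alpha_{j+1}t\to^*\alpha_j\beta_{j+1}t,\qquad \beta_j\beta_{j+1}t\to^*\beta_jys.$$
So $(\alpha_j,\beta_j)$ leads from $\beta_jy$ to $\beta_jys$. ∎

**Theorem 3.3.** *If a tight derivation contains a periodic chain, then the rule admits a loop.*

*Proof.* Immediately after $c_0$, the token $x_0$ lies in the distinguished factor. The parts of this factor to its left and right are terminating. Between $c_i$ and $c_{i+1}$, the two sides of $x_i$ are rewritten separately.

Let $x_i$ be consumed at position $j$ of $\ell$, and let $x_{i+1}$ be produced at position $k$ of $r$. Then the right side undergoes the move $(\ell_{>j},r_{>k})$, and the left side undergoes the mirrored move $(\ell_{<j},r_{<k})$. These moves are periodic.

By Lemma 3.2 and its mirror image, one period leads from some $y$ to $ys$ on the right, and from some $z$ to $pz$ on the left. Performing corresponding moves by the same rewrite step gives $zx_0y\to^+pzx_0ys$. ∎

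## 4. Formal Derivations

Fix a factorization $\ell=\ell_1e\ell_2$ with $e\in\Sigma$. For each letter $x$ we introduce a *left debt* $\overleftarrow x$ and a *right debt* $\overrightarrow x$. For a word $u=x_1\cdots x_n$ put
$$\overleftarrow u=\overleftarrow{x_n}\cdots\overleftarrow{x_1},\qquad\overrightarrow u=\overrightarrow{x_n}\cdots\overrightarrow{x_1}.$$
A *formal word* is a word over letters and debts. Formal words are rewritten by *expansion* and *cancellation*:
$$e\Rightarrow\overleftarrow{\ell_1}\,r\,\overrightarrow{\ell_2},\qquad x\overleftarrow x\Rightarrow\varepsilon,\qquad\overrightarrow x\,x\Rightarrow\varepsilon .$$
An expansion applies the rule before its context is available, and records what is owed.

**Lemma 4.1.** *If $u,v\in\Sigma^*$ and $u\Rightarrow^*v$, then $u\to^*v$.*

*Proof.* We may perform all expansions first. The cancellations then join every debt to a letter by non-crossing arcs, and every symbol under an arc is matched under that arc. We use induction on the number of expansions.

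Let $c_1,\dots,c_k$ be the expanded letters of $u$, from left to right. The word that replaces $c_i$ begins with the left debts of $c_i$ and ends with its right debts. Call $c_i$ *blocked* if one of its right debts is matched beyond the beginning of the word that replaces $c_{i+1}$. The last letter $c_k$ is not blocked.

Take the least $i$ such that $c_i$ is not blocked. If $i>1$, an arc from $c_{i-1}$ passes over the left debts of $c_i$, so these are matched with letters of $u$ between $c_{i-1}$ and $c_i$. Hence in all cases the debts of $c_i$ are matched with the letters of $u$ adjacent to $c_i$. Thus $u=u_1\ell u_2$, and $u_1ru_2\Rightarrow^*v$ with one expansion fewer. ∎

Conversely, consider a derivation from $w_0$. The token that a step consumes at the position of $e$ is its *pivot*. Below the pivot we place the *block* $\overleftarrow{\ell_1}r\overrightarrow{\ell_2}$ of the step, whose letters are the tokens it produces. Each debt in the block is *matched*, by an arc, with the token that the step consumes in the corresponding position.

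This gives an ordered forest whose roots are the tokens of $w_0$ and whose inner nodes are the pivots. A step is an *ancestor* of everything below its pivot. Let $E$ be a finite set of steps that contains the ancestors of its members. We write $F(E)$ for the formal word obtained from $w_0$ by expanding the pivots of $E$.

If $E$ is closed, induction on $|E|$ shows that cancelling the matched pairs of $F(E)$ removes all debts and leaves the word reached by performing $E$. Consequently:

> $(*)$ Arcs do not cross. Finitely many leaves lie under an arc, and each is matched with a leaf under the same arc.

In particular, no arc passes over a permanent token. Expansions never act on matched tokens, so we may freely reorder them with the cancellations of matched pairs.

The next lemma shows that the matching can be read off from the letters.

**Lemma 4.2.** *Suppose that in some $F(E)$ a right debt $D$ is followed by a token $x$, and that the symbols in between are matched among themselves. If $D$ and $x$ carry the same letter, then they are matched with each other.*

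*Proof.* We first show, without using the equality of letters, that if $x$ is not the partner of $D$, then $x$ is consumed as the first letter of $\ell$.

The partner of $D$ lies below $x$ or to its right, so $x$ is consumed by some step $c$. It is not matched with a right debt, because $D$ would lie under that arc and have no partner there. So $x$ is the pivot of $c$ or is matched with a left debt of $c$.

Suppose that $c$ consumes a token immediately before $x$. That token lies to the left of $D$. Its debt follows the debt for $x$ immediately, or is the first symbol of the block if $x$ is the pivot. Again $D$ lies under an arc and has no partner there. This proves the claim.

Now let $D$ and $x$ carry the same letter and not be partners. By the claim, this letter is $a$, the first letter of $\ell$. The first token produced by $c$ also follows $D$ with only matched pairs in between. It carries the letter $b\neq a$. So it is neither the partner of $D$ nor consumed as the first letter of $\ell$, contradicting the claim. ∎

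## 5. Rules with a Primitive Crest

### 5.1. Motivation

One would like to find two moments of an infinite derivation at which the relevant part of the word is the same. Example 2.4 shows the difficulty. In $Ab^k\to^*b^kA^{2^k}$, each $b$ crosses an exponentially long word. So what happens at one place may depend on arbitrarily distant letters.

However, all that $A$ needs from its right context in this derivation is a supply of $k$ copies of $b$. This is measured by a single number, and a larger supply is at least as good. We show that the general situation is similar. A sufficiently long stretch of the word evolves deterministically until it leaves a permanent token behind. Its dependence on the context is therefore measured by the number of rounds until this happens. With one such number on each side of a bounded window, Dickson's lemma provides two moments such that the future of the first can be replayed at the second.

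### 5.2. Levels

Fix a grading under which the crest is primitive, and a tight derivation from $w_0$. Take $e=e_1$ in Section 4. The *level* of a step is the height of its pivot.

Since $\max r<\max\ell$, levels strictly decrease along the branches of the forest. Hence the set $E_h$ of steps of level greater than $h$ is finite for every $h$. The levels are thus unbounded below, which forces $\min r<\min\ell$. Put
$$\Delta=\max\ell-\min r .$$
A step of level $h$ consumes tokens with heights in $(h-\Delta,h]$ and produces tokens with heights in $[h-\Delta,h)$. Fix a lowest letter of $r$, and call the corresponding token of a step its *valley*. A valley can be consumed only by a step of lower level than its producer.

**Lemma 5.1.** *Let the ends of an arc lie in the blocks of steps of levels $h_1$ and $h_2$, where a token of $w_0$ counts as level $\infty$. Then every step whose pivot lies under the arc has level greater than $\min(h_1,h_2)$.*

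*Proof.* Among these finitely many steps take one of least level. By $(*)$, its valley is consumed, by a step $c$ of lower level. The pivot of $c$ is not under the arc, so the valley is matched with a debt of $c$, which is under the arc. Hence $c$ is an ancestor of an end of the arc, and its level is at least $\min(h_1,h_2)$. ∎

Let $\gamma_h$ be obtained from $F(E_h)$ by deleting all matched pairs both of whose symbols are present.

**Lemma 5.2.**
1. *$F(E_h)\Rightarrow^*\gamma_h$ by cancellations.*
2. *The crest consumed by a step of level $h$ is a factor of $\gamma_h$.*
3. *The word $\gamma_{h-1}$ arises from $\gamma_h$ by expanding the pivots of height $h$ and then cancelling as long as possible.*

*Proof.* If both ends of an arc are in $F(E_h)$, then all steps under the arc are in $E_h$ by Lemma 5.1. Together with $(*)$ this gives (1).

For (2), we may assume $q>1$. Let $c$ have level $h$, and consider the arc that ends at the last token of its crest. That token has height $h$, so it lies in $F(E_h)$. By Lemma 5.1, all steps under the arc are in $E_h$. So all leaves under the arc, except the debts of $c$, lie in $F(E_h)$. By $(*)$, those not consumed by $c$ are matched among themselves and have been deleted.

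Statement (3) follows from (1), Lemma 4.2 and its mirror image. ∎

Give each debt the height of its partner. The partner of a debt in $\gamma_h$ is produced by a step of level at most $h$. So the debts of $\gamma_h$ have heights in $(h-\Delta,h)$. A token of $\gamma_h$ is permanent or is consumed by a step of level at most $h$. In particular, tokens higher than $h$ are permanent.

Call $h$ *low* if $h<\min w_0$. For low $h$, all symbols of $\gamma_h$ are higher than $h-\Delta$. The *shape* of a factor of $\gamma_h$ records its symbols and their heights minus $h$, with all positive values replaced by $1$. For low $h$ there are finitely many shapes of each length.

The *origin* of a symbol of $\gamma_{h-1}$ is the symbol itself if it belongs to $\gamma_h$, and otherwise the pivot whose block contains it. A factor $z$ of $\gamma_h$, with $h$ low, is *clean* if it contains no permanent token of height at least $h$.

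Put $\kappa=3N^2$. For clean $z$, let $z^+$ be the factor of $\gamma_{h-1}$ formed by the symbols whose origin lies in $z$, but not among the first $\kappa$ or last $\kappa$ symbols of $z$.

**Lemma 5.3.** *The shape of a clean factor $z$ determines the shape of $z^+$. It also determines, for each symbol of $z^+$, the position of its origin in $z$ and, if the symbol is new, its position in its block.*

*Proof.* We may assume $|z|>2\kappa$. We first locate the pivots. Every token of height $h$ in $z$ is consumed by a step of level $h$. By Lemma 5.2(2), these tokens are therefore divided into consecutive groups of $q$, one for each crest, where the first and last groups may be incomplete. The pivots are the first tokens of the groups.

If $z$ contains $|\ell|$ consecutive symbols lower than $h$, no crest spans them, and this determines the division. Otherwise $z$ contains $q+1$ tokens of height $h$. Cut $z$ before each of them to obtain $q$ consecutive pieces. Under any possible division, the pieces form a cyclic shift of $(e_1g_1,\dots,e_qg)$ for some $g$. Comparing multisets shows that $g$ is the same for all divisions. Two different divisions would thus make the crest periodic. Hence the shape of $z$ determines its pivots.

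Now apply Lemma 5.2(3). Every cancellation involves a symbol of a new block, and the valley of a new block is not cancelled at this stage. So each stretch of old symbols between two pivots loses at most $N$ symbols at either end, and no cancellation passes a valley. The fate of a symbol therefore depends only on the symbols and pivots within distance $2N+1<\kappa$ of its origin. ∎

We next show that long clean factors grow faster than they are trimmed. Let $\tau(z)$ be the number of tokens in $z$, and let $\sigma(z)$ be $\tau(z)$ minus the number of debts. An expansion increases $\sigma$ by $d$, and a cancellation preserves it.

For a factor $z$ of $\gamma_h$, let $\nu(z)$ be the number of its pivots of height $h$. For a non-empty factor $z$ of $\gamma_{h-1}$, let $z^-$ be the shortest factor of $\gamma_h$ that contains all its origins. Expand the pivots of height $h$ in $z^-$ and discard at most $N$ symbols at each end. The result cancels to $z$. Hence
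$$|\sigma(z)-\sigma(z^-)-d\,\nu(z^-)|\le2N.\tag{1}$$

**Lemma 5.4.** *Every factor $z$ of every $\gamma_h$ satisfies $\sigma(z)\ge-2N\Delta|\ell|$.*

*Proof.* Suppose that $\sigma(z)=-m$ with $m>2N\Delta|\ell|$. Then $z$ contains at least $m$ debts. They belong to at least $m/|\ell|$ steps with levels in $(h,h+\Delta)$, whose pivots lie in the corresponding iterates $z^-,z^{--},\dots$.

By (1), the $\Delta$-th iterate has $\sigma$ at most $-m-m/|\ell|+2N\Delta<-m$. Repeating the argument gives factors with negative $\sigma$ at arbitrarily high levels. But $\gamma_h=w_0$ for large $h$. ∎

For a factor $z$ at a low level, put $z_0=z$, and $z_{j+1}=z_j^+$ as long as $z_j$ is clean. The *lifetime* of $z$ is the least $j$ such that $z_j$ is not clean, or $\infty$ if there is none.

**Lemma 5.5.** *There is an $L\ge1$ such that the lengths $|z_j|$ are unbounded whenever $|z|\ge L$ and $z$ has infinite lifetime.*

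*Proof.* All implied constants depend only on the rule and the grading. By the last paragraph of the proof of Lemma 5.3, either $z_{j+1}$ is empty and $|z_j|=O(1)$, or $(z_{j+1})^-$ misses only $O(1)$ symbols of $z_j$. So (1) gives
$$\sigma(z_{j+1})\ge\sigma(z_j)+\nu(z_j)-O(1).$$

Let $z$ lie in $\gamma_h$. Its tokens have heights in $(h-\Delta,h]$, and all $z_j$ are clean. So within $\Delta$ rounds each token of $z$ is either trimmed away or consumed by a step counted in some $\nu(z_j)$. Hence $\tau(z)\le|\ell|\sum_{j<\Delta}\nu(z_j)+O(1)$, and
$$\sigma(z_\Delta)\ge\sigma(z)+\tau(z)/|\ell|-O(1).\tag{2}$$

By Lemma 5.4, $\sigma(z)\ge-O(1)$ and $\tau(z)\ge|z|/2-O(1)$. So $\sigma(z_\Delta)$ exceeds any prescribed constant if $L$ is large. Since $\tau\ge\sigma$, applying (2) to $z_\Delta,z_{2\Delta},\dots$ shows that $\sigma(z_{i\Delta})$ is then strictly increasing. ∎

Fix such an $L$.

**Lemma 5.6.** *If some factor of length $L$ at a low level has infinite lifetime, then the rule admits a loop.*

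*Proof.* For such a factor $z$, let $T(z)$ be the prefix of length $L$ of the first $z_j$ with $j\ge1$ and $|z_j|\ge L$. Factors of clean words are clean, and $y^+$ is a factor of $z^+$ whenever $y$ is a factor of a clean $z$. So $T(z)$ has infinite lifetime too.

By Lemma 5.3, the shape of $z$ determines the shape of $T(z)$ and the lines of descent from symbols of $z$ to symbols of $T(z)$. Hence some iterate $y$ of $z$ has the same shape as $T^P(y)$, for some $P\ge1$.

Taking iterated origins maps the $L$ positions of $T^P(y)$ to those of $y$. This self-map of a finite set has a periodic point. Following that point downwards gives an infinite branch of the forest whose positions in $r$ are periodic. Each of its tokens is consumed as a pivot. This is a periodic chain, and Theorem 3.3 applies. ∎

### 5.3. Main Theorem

**Lemma 5.7.** *If all factors of length $L$ at low levels have finite lifetime, then the rule admits a loop.*

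*Proof.* By König's lemma the forest has an infinite branch. For low $h$, let $x_h$ be its first pivot of height at most $h$. This is a token of $\gamma_h$. By Lemma 2.1 and its mirror image, for all sufficiently low $h$ there are at least $L$ symbols on each side of $x_h$ in $\gamma_h$.

The *window* $W_h$ consists of $x_h$ and the $L$ symbols on each side. Let $k_{\mathrm L}(h)$ and $k_{\mathrm R}(h)$ be the lifetimes of its left and right parts. By Dickson's lemma there is an infinite descending sequence of levels along which the shape of $W_h$ is constant and both lifetimes are non-decreasing. Let $m$ be its first member. A much lower member $n$ is chosen below.

*The word $I$.* After $k_{\mathrm L}(m)$ rounds, the left part of $W_m$ has evolved into a factor that contains a permanent token $y_{\mathrm L}$. Choose $y_{\mathrm R}$ in the same way on the right. Let $S$ be the set of steps on the lines of descent from $W_m$ to these two tokens. Expand the pivots of $S$ in $W_m$, without cancelling, and let $I$ be the formal word strictly between $y_{\mathrm L}$ and $y_{\mathrm R}$.

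Let $Q$ be the closure of $E_m\cup S$. In the word reached by performing $Q$, let $v\in\Sigma^*$ be the factor strictly between $y_{\mathrm L}$ and $y_{\mathrm R}$. No arc passes over these permanent tokens, so
$$I\Rightarrow^*v.\tag{3}$$

*A second copy of $I$.* Choose $n<m$ in the sequence so low that $Q\subseteq E_n$ and that $W_n$ lies strictly between $y_{\mathrm L}$ and $y_{\mathrm R}$. The second condition can be met because, by Lemma 2.1 and its mirror image, arbitrarily many permanent tokens separate each of these two tokens from the tail of the branch.

The windows $W_m$ and $W_n$ have the same shape, and the lifetimes at $n$ are at least those at $m$. By Lemma 5.3, the two lines of descent used above also exist below $W_n$, starting from the same positions. Let $S'$ be their set of steps, and let $y'_{\mathrm L}$ and $y'_{\mathrm R}$ be their final tokens. Then
$$\text{the part of }F(E_n\cup S')\text{ between }y'_{\mathrm L}\text{ and }y'_{\mathrm R}\text{ cancels to }I.\tag{4}$$
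The tokens $y'_{\mathrm L}$ and $y'_{\mathrm R}$ need not be permanent, but no step of $E_n$ consumes them.

*Paying the outer debts.* Let $Q_{\mathrm L}$ be the closure of $Q$ together with the producer of $y'_{\mathrm L}$. No step of $Q_{\mathrm L}$ consumes $y'_{\mathrm L}$. Indeed, such a step is not in $Q\subseteq E_n$, and it cannot be in the closure of the producer. Hence no arc of $F(Q_{\mathrm L})$ ends at $y'_{\mathrm L}$ or passes over it. The part of $F(Q_{\mathrm L})$ to the left of $y'_{\mathrm L}$ therefore cancels to a word over $\Sigma$. Define $Q_{\mathrm R}$ symmetrically.

The paths from the roots of the forest to $y'_{\mathrm L}$ and $y'_{\mathrm R}$ divide the forest into three parts. Let $E$ consist of

- the steps of $Q_{\mathrm L}$ to the left of the first path,
- the steps of $E_n\cup S'$ on or between the two paths, and
- the steps of $Q_{\mathrm R}$ to the right of the second path.

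This set contains $Q$ and the ancestors of its members. The word $F(E)$ agrees with $F(Q_{\mathrm L})$ to the left of $y'_{\mathrm L}$, with $F(E_n\cup S')$ between the two tokens, and with $F(Q_{\mathrm R})$ to the right of $y'_{\mathrm R}$.

By (4), the part of $F(E)$ strictly between $y_{\mathrm L}$ and $y_{\mathrm R}$ cancels to $pIs$. Here $p,s\in\Sigma^*$, the word $p$ ends with $y'_{\mathrm L}$, and $s$ begins with $y'_{\mathrm R}$. These cancellations include all matched pairs of $F(Q)$ in that part, because $Q$ is contained in each of $Q_{\mathrm L}$, $E_n$ and $Q_{\mathrm R}$. Performing the expansions and cancellations of $Q$ first, we obtain $v\Rightarrow^*pIs$.

With (3) this gives $v\Rightarrow^*pvs$. By Lemma 4.1, $v\to^*pvs$. Since $p$ is non-empty, this is a loop. ∎

Lemmata 5.6 and 5.7 cover all cases, and a loop always gives an infinite derivation. We have thus proved our main result.

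**Theorem 5.8.** *A cycle-free rule with a primitive crest is non-terminating if and only if it admits a loop.* ∎

In particular, searching for loops is a complete method for proving non-termination of these rules.

## 6. Lifting

In this section we consider gradings under which the right-hand side creates no new heights. The *lift* of $\ell\to r$ is obtained by replacing every letter of $\ell$ and $r$ by the pair consisting of that letter and its height. The lift is cycle-free and its sides have the same lengths as before. Every loop of the lift projects to a loop of $\ell\to r$.

**Theorem 6.1.** *Let $\ell\to r$ be a non-terminating cycle-free rule, with a grading such that $\min\ell\le\min r$ and $\max r\le\max\ell$. Then the rule admits a loop or its lift is non-terminating.*

*Proof.* Take a tight derivation. The level of a step is again the greatest height that it consumes. All heights stay within the range of the initial word, so there are finitely many levels. Let $h$ be the least level that occurs infinitely often, and discard an initial part of the derivation so that no lower level occurs. If eventually all steps have level $h$, then recording heights gives an infinite derivation for the lift. So assume that infinitely many steps have a higher level.

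Call a token a *separator* if its height is at most $h-\max\ell+\min\ell$. Steps of higher level neither consume nor produce separators. Every step of level $h$ consumes one. It also produces one, since otherwise the number of separators would decrease infinitely often and never increase.

The separators cut the word into segments, which may be empty. A step of level $h$ destroys the segments between the separators it consumes and creates segments between those it produces. It also modifies the two adjacent segments, which we regard as continuing.

A segment created in this way never contains a token higher than $h$. Indeed, steps of level $h$ produce no such token, and a step of higher level needs one. So all steps of higher level occur in the finitely many segments present at the start. One of these segments hosts infinitely many of them and is never destroyed.

By symmetry, assume that infinitely many steps of level $h$ occur to the left of this segment or at its left boundary. By tightness, the separator at that boundary is never permanent. So it is consumed infinitely often. Each time it is consumed as the last separator of $\ell$ and replaced by the last separator of $r$. This is a periodic chain, and Theorem 3.3 yields a loop. ∎

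Together, the two theorems restrict the form of a cycle-free counterexample.

**Corollary 6.2.** *If some cycle-free rule is non-terminating and has no loop, then there is such a rule $\ell\to r$, with sides of the same lengths, that has the following properties.*

1. *Under every grading, either $\max\ell\le\max r$ or the crest is periodic.*
2. *Under every grading in which some letter occurs in the rule at two different heights, $\max r>\max\ell$ or $\min r<\min\ell$.*

*Proof.* Among the counterexamples with these lengths, choose one with the greatest number of distinct letters. Property (1) is Theorem 5.8. If (2) failed, then by Theorem 6.1 the lift would be a counterexample with more letters. ∎

## 7. Concluding Remarks

We have proved McNaughton's conjecture for cycle-free rules with a primitive crest, and have given a reduction for rules whose right-hand side stays within the heights of the left-hand side. In both results, an interpretation that does not orient the rule at all determines the structure of its infinite derivations. In contrast to the interpretations of [NM14], the choice between integer, rational and real coefficients plays no role here (Remark 2.5).

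Three kinds of rules are not covered.

- **Periodic crests.** A long clean factor may then be divided into crests in several ways, so Lemma 5.3 fails.
- **Rules in which $r$ descends below $\ell$ and also rises at least as high as $\ell$.** Levels then need not decrease along the forest.
- **Rules with a common prefix or suffix.** The proofs of Lemmata 3.1 and 4.2, or of their mirror images, then break down.

Finally, the use of Dickson's lemma gives no bound on the length of a shortest loop. By Theorem 5.8, a computable bound would make termination decidable for all cycle-free rules with a primitive crest.
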